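\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\LT}{\mathrm{LT}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Valuations in the perfectoid commutant]{Valuations in the perfectoid commutant \\ of a Lubin-Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}


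\begin{document}

\begin{abstract}
Berger proved that a perfectoid power series of valuation $1$ in characteristic $p$, commuting with the automorphisms of a Lubin-Tate formal group, is one of these automorphisms. We give a short elementary proof of this theorem. A lemma of Ax and the pigeonhole principle show that the valuation of every nonzero series in the commutant is a power of the cardinality of the residue field. The theorem follows by subtracting leading terms in the formal group.
\end{abstract}

\maketitle

\setlength{\baselineskip}{18pt}
\section*{Introduction}

Fix a finite extension $F$ of $\Qp$ and a uniformizer $\pi$ of its ring of integers $\OO_F$, and write $q$ for the cardinality of $k=\OO_F/\pi$. We also fix a coordinate $T$ on the Lubin-Tate group $\LT$ of $\pi$. The group law of $\LT$ is denoted by $\oplus$, and multiplication by $a \in \OO_F$ is given by a series $[a](T) \in \OO_F\dcroc{T}$.

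Let $\efont_F = k\dpar{Y}$, and let $\et_F$ be the completion of $\cup_{n \geq 0} k\dpar{Y^{1/q^n}}$ for the $Y$-adic valuation $\val_Y$. Its ring of integers $\et_F^+$ consists of the series $f = \sum_i f_i Y^i$, with $i \in \ZZ[1/p]_{\geq 0}$ and $f_i \in k$, that have finitely many nonzero terms below any given degree. If $u$ lies in the maximal ideal $\mm$ of $\et_F^+$, we can form $f \circ u = \sum_i f_i u^i$, since $\et_F^+$ is perfect and complete. The maps $f \mapsto f \circ [g]$ define an action of $\OO_F^\times$ on $\efont_F$ and on $\et_F$. With this action, $\efont_F$ is the field of norms (\cite{W83}) of the Lubin-Tate extension of $F$. In order to recognize $\efont_F$ inside $\et_F$, Berger studied in \cite{B22} the perfectoid commutant
\[ \CC = \{ u \in \mm \text{ such that } u \circ [g] = [g] \circ u \text{ for all } g \in \OO_F^\times \}. \]
The purpose of this note is to give an elementary proof of the following result.

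\begin{enonce*}{Theorem A}
Every nonzero $u \in \CC$ is of the form $[a](Y^{q^n})$ with $a \in \OO_F^\times$ and $n \in \ZZ$. In particular, if $\val_Y(u)=1$, then $u=[a](Y)$ with $a \in \OO_F^\times$.
\end{enonce*}

The second assertion, which gives $\efont_F = k\dpar{u}$, is the main theorem of \cite{B22}. The first one was proved by Berger and Rozensztajn, in \cite{BR22} in the cyclotomic case and in \cite{BR25} for every $F$ when $p \neq 2$. These proofs all begin by showing that $u \in k\dcroc{Y^{1/q^m}}$ for some $m$. In \cite{B22}, this comes from the computation in \cite{B16} of the locally analytic vectors of a ring of $p$-adic periods. In \cite{BR22} and \cite{BR25}, it comes from the computation of the super-H\"older vectors of $\et_F$, which rests on Tate traces in the first paper, and on the theory of the field of norms and Le Borgne's optimal form (\cite{LB10}) of a lemma of Ax in the second. A variant of a lemma of Lubin (\cite{L94}) then reduces the problem to the case of an invertible element of $Y \cdot k\dcroc{Y}$, which is settled by a theorem of Lubin and Sarkis (\cite{LS07}).

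Our proof needs none of these three steps, because we only keep track of valuations. By evaluating $u \in \CC$ at torsion points of $\LT$, we get an algebraic number that is almost invariant under the Galois group of one fixed finite extension of $F$. Ax's lemma then implies that the elements of $\CC$ have only finitely many valuations between $1$ and $q$. Since $\CC$ is stable under composition, which multiplies valuations, we deduce that these valuations are powers of $p$, and a look at leading coefficients shows that they are powers of $q$. Since $\CC$ is also stable under $\oplus$, we can then find the $\pi$-adic digits of $a$ one after the other.

The idea of applying Ax's lemma to the images of an element of $\et_F^+$ in a quotient of $\OO_{\Qpbar}$ is taken from \S 2.2 of \cite{BR25}. What we believe to be new is the reduction of theorem A to a finiteness statement about valuations. For that statement any constant in Ax's lemma will do, so that $p=2$ is not a special case. We include Ax's short proof, and the only results that we quote are the basic properties of $\LT$ recalled at the beginning of \S \ref{sectors}.

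\section{Almost invariant elements}

Let $K$ be a finite extension of $\Qp$ and let $G_K=\Gal(\Qpbar/K)$. We normalize the valuation $\val_K$ on $\Qpbar$ by $\val_K(K^\times)=\ZZ$, and we set $e=\val_K(p)$. Both the following lemma and its proof are due to Ax (\cite{A70}).

\begin{lemm}
\label{ax}
Take $x \in \Qpbar$ and $A \in \RR$. If $\val_K(\sigma(x)-x) \geq A$ for all $\sigma \in G_K$, then there exists $y \in K$ such that $\val_K(x-y) \geq A-2e$.
\end{lemm}

\begin{proof}
Let $\ell(n)$ be the sum of the $e/(p^i-p^{i-1})$ over the $i \geq 1$ such that $p^i \leq n$. We have $\ell(n) \leq ep/(p-1)^2 \leq 2e$. We show by induction on $n=[K(x):K]$ that there exists $y \in K$ with $\val_K(x-y) \geq A-\ell(n)$. If $n=1$, we take $y=x$.

Assume that $n \geq 2$. Let $j=n/p$ if $n$ is a power of $p$, and let $j$ be the largest power of $p$ dividing $n$ otherwise. If $0<i<j$, then $n-i$ and $i$ have the same valuation, so that $\binom{n}{j} = \frac{n}{j} \prod_{0<i<j} \frac{n-i}{i}$ has valuation $e$ in the first case and $0$ in the second. In both cases,
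\[ \frac{1}{n-j} \cdot \val_K \binom{n}{j} = \ell(n)-\ell(n-1). \]
Let $P$ be the minimal polynomial of $x$ over $K$, with roots $x_1,\dots,x_n$. The polynomial $Q=P^{(j)}/j! \in K[T]$ has degree $n-j$ and leading coefficient $\binom{n}{j}$. As $Q(x)$ is the coefficient of $T^j$ in $P(x+T) = \prod_i (T+x-x_i)$, we have $\val_K(Q(x)) \geq (n-j)A$. By factoring $Q$, we see that one of its roots $z$ satisfies $\val_K(x-z) \geq A'$, where $A'=A-\ell(n)+\ell(n-1) \leq A$. If $\sigma \in G_K$, then $\sigma(z)-z = \sigma(z-x)+(\sigma(x)-x)+(x-z)$ has valuation $\geq A'$. Since $[K(z):K] \leq n-1$, the induction hypothesis provides $y \in K$ with $\val_K(z-y) \geq A'-\ell(n-1) = A-\ell(n)$. Hence $\val_K(x-y) \geq A-\ell(n)$.
\end{proof}

\begin{coro}
\label{denom}
If $x \in \Qpbar^\times$ and $\val_K(\sigma(x)/x-1) \geq 1$ for all $\sigma \in G_K$, then $p^{2e} \val_K(x) \in \ZZ$.
\end{coro}

\begin{proof}
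If $\val_K(t-1) \geq 1$, then $\val_K(1+t+\cdots+t^{p-1}) \geq 1$, so that $\val_K(t^p-1) \geq \val_K(t-1)+1$. The element $w=x^{p^{2e}}$ therefore satisfies $\val_K(\sigma(w)-w) \geq \val_K(w)+2e+1$ for all $\sigma \in G_K$. By lemma \ref{ax}, there exists $y \in K$ with $\val_K(w-y) > \val_K(w)$. Hence $\val_K(w) = \val_K(y) \in \ZZ$.
\end{proof}

\section{Evaluation at torsion points}
\label{sectors}

We use the following facts from \cite{LT65}. We have $S \oplus T \equiv S+T \bmod{ST}$, $[a](T) \equiv aT \bmod{T^2}$ and $[\pi](T) \equiv T^q \bmod{\pi}$. The last congruence holds in every coordinate, since $h(T^q)=h(T)^q$ for all $h \in k\dcroc{T}$. Choose torsion points $\pi_n \in \Qpbar$ of $\LT$ such that $\pi_0=0$, $\pi_1 \neq 0$ and $[\pi](\pi_{n+1})=\pi_n$. If $n \geq 1$, then $F(\pi_n)/F$ is totally ramified of degree $q^{n-1}(q-1)$, with uniformizer $\pi_n$. There is a character $\chi_\pi : G_F \to \OO_F^\times$ such that $\sigma(\pi_n)=[\chi_\pi(\sigma)](\pi_n)$ for all $n$, and $\sigma$ fixes $\pi_n$ if and only if $\chi_\pi(\sigma) \equiv 1 \bmod{\pi^n}$.

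From now on, $K=F(\pi_3)$ and $d=q^2(q-1)$. We have $\val_K(\pi)=d$ and $\val_K(\pi_{n+3})=1/q^n$ for $n \geq 0$. Note that $q+1 \leq d \leq q^3$.

In the $k$-algebra $\OO_{\Qpbar}/\pi$, we have $\pi_{n+1}^q=\pi_n$ and $\pi_3^d=0$. Since $\et_F^+/Y^d = k[Y^{1/q^\infty}]/Y^d$, there is a unique homomorphism of $k$-algebras
\[ \theta : \et_F^+ \to \et_F^+/Y^d \to \OO_{\Qpbar}/\pi \]
that sends $Y^{1/q^n}$ to $\pi_{n+3}$ for all $n \geq 0$. This map is familiar from the theory of the field of norms (\S 4 of \cite{W83}). We only need two of its properties.

\begin{lemm}
\label{theta}
Take $f \in \et_F^+$.
\begin{enumerate}
\item If $\val_Y(f)<d$ and $x \in \OO_{\Qpbar}$ lifts $\theta(f)$, then $\val_K(x)=\val_Y(f)$.
\item If $\sigma \in G_F$ and $g=\chi_\pi(\sigma)$, then $\sigma(\theta(f)) = \theta(f \circ [g])$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\val_Y(f)=m/q^n$, then $f$ is $Y^{m/q^n}$ times a unit, so that $x$ is congruent modulo $\pi$ to $\pi_{n+3}^m$ times a unit. This implies (1). Both sides of (2), as functions of $f$, are homomorphisms of $k$-algebras that kill $Y^d$. It is therefore enough to treat $f=Y^{1/q^n}$. In that case $f \circ [g] = [g](Y^{1/q^n})$, and both sides are the image of $[g](\pi_{n+3})$.
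\end{proof}

\begin{prop}
\label{finite}
If $u \in \CC$ and $1 \leq \val_Y(u) < q$, then $p^{2e} \val_Y(u) \in \ZZ$.
\end{prop}

\begin{proof}
Let $x \in \OO_{\Qpbar}$ be a lift of $\theta(u)$, so that $\val_K(x)=\val_Y(u)$ by (1) of lemma \ref{theta}. If $\sigma \in G_K$, then $g=\chi_\pi(\sigma)$ is of the form $1+b\pi^3$ with $b \in \OO_F$. Since $\val_Y(u^{q^3}) \geq q^3 \geq d$, we have
\[ u \circ [g] = [g] \circ u = u \oplus [b](u^{q^3}) \equiv u \bmod{Y^d}. \]
By (2) of lemma \ref{theta}, $\sigma(x) \equiv x \bmod{\pi}$. Hence $\val_K(\sigma(x)/x-1) \geq d-q \geq 1$, and corollary \ref{denom} applies to $x$.
\end{proof}

\section{Composition and addition in the commutant}

If $u \in \mm$, then $f \mapsto f \circ u$ is a continuous endomorphism of the $k$-algebra $\et_F^+$. It commutes with taking $p$-th roots, so that composition is associative on $\mm$. If $u,w \in \mm$ have leading terms $\alpha Y^r$ and $\beta Y^s$, then $u \circ w$ has leading term $\alpha \beta^r Y^{rs}$.

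\begin{lemm}
\label{stable}
The set $\CC$ contains $[a](Y)$ for $a \in \OO_F$ and $Y^{q^n}$ for $n \in \ZZ$. If $u,w \in \CC$, then $u \circ w \in \CC$ and $u \oplus w \in \CC$.
\end{lemm}

\begin{proof}
If $g \in \OO_F^\times$, then $[a] \circ [g] = [g] \circ [a]$ and $[g](Y)^{q^n} = [g](Y^{q^n})$. The claim about $u \circ w$ follows from associativity. Finally, $(u \oplus w) \circ [g] = (u \circ [g]) \oplus (w \circ [g]) = [g](u) \oplus [g](w) = [g](u \oplus w)$.
\end{proof}

\begin{prop}
\label{qpower}
If $u \in \CC$ is nonzero, then $\val_Y(u) \in q^{\ZZ}$.
\end{prop}

\begin{proof}
Let $R$ be the set of valuations of the nonzero elements of $\CC$. By lemma \ref{stable}, $R$ contains $q^{\ZZ}$ and is stable under multiplication. Every class in $R/q^{\ZZ}$ has a representative $r \in R$ with $1 \leq r<q$, and we have to show that $r=1$.

The set $R/q^{\ZZ}$ is finite by proposition \ref{finite}. Two of $r,r^2,r^3,\dots$ are therefore in the same class, so that $r^j \in q^{\ZZ}$ for some $j \geq 1$. As $r$ is rational and $r \geq 1$, we get $r=p^m$ for some integer $m \geq 0$. Now take $w \in \CC$ with leading term $\alpha Y^r$, and $g \in \OO_F^\times$ with image $\beta \in k^\times$. Comparing the leading terms of $w \circ [g]$ and $[g] \circ w$ gives $\alpha \beta^r = \beta \alpha$. The polynomial $T^r-T$, whose degree is less than $q$, thus vanishes on $k$. Hence it is zero, and $r=1$.
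\end{proof}

We can now deduce theorem A. Take $u \in \CC$, and assume first that $\val_Y(u)=1$. Starting from $a_0=0$, we construct a sequence $\{a_n\}_{n \geq 0}$ of $\OO_F$ such that $a_{n+1} \equiv a_n \bmod{\pi^n}$ and such that $u_n = u \oplus [-a_n](Y)$ has valuation $\geq q^n$. Given $a_n$, let $b \in \OO_F$ be a lift of the coefficient of $Y^{q^n}$ in $u_n$, and let $a_{n+1}=a_n+b\pi^n$. The series $u_{n+1} = u_n \oplus [-b](Y^{q^n})$ has valuation $>q^n$, and it belongs to $\CC$ by lemma \ref{stable}. Proposition \ref{qpower} implies that $\val_Y(u_{n+1}) \geq q^{n+1}$, as required.

Let $a$ be the limit of the $a_n$. Since $a_n-a \in \pi^n \OO_F$, the series $u \oplus [-a](Y) = u_n \oplus [a_n-a](Y)$ has valuation $\geq q^n$ for all $n$, and so it is zero. Hence $u=[a](Y)$, and $a \in \OO_F^\times$ because $\val_Y(u)=1$.

If $u$ is any nonzero element of $\CC$, then $\val_Y(u)=q^n$ for some $n \in \ZZ$ by proposition \ref{qpower}. The previous case applies to $u \circ Y^{q^{-n}} \in \CC$, and gives $u=[a](Y^{q^n})$ with $a \in \OO_F^\times$. \qed

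\providecommand{\bysame}{\leavevmode ---\ }
\providecommand{\og}{``}
\providecommand{\fg}{''}
\providecommand{\smfandname}{\&}

\end{document}
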